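\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{fact}[theorem]{{\sc Fact}}
\newtheorem{example}[theorem]{{\sc Example}}
\newtheorem{lclaim}{{\sc Claim}}[theorem]

\newcommand{\mprod}{\!\times\!}
\newcommand{\Diff}{\mathbf{Diff}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Kfour}{\mathbf{K4}}
\newcommand{\Sfour}{\mathbf{S4}}
\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\Cone}{\mathcal{C}^1_\Diamond}
\newcommand{\Ctwo}{\mathcal{C}^2_\Diamond}
\newcommand{\nN}{\mathbb{N}}
\newcommand{\eN}{\mathbb{N}^\ast}
\newcommand{\infy}{\aleph_0}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\tp}{\mathit{tp}}
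\newcommand{\md}{\mathit{md}}
\newcommand{\lev}{\mathit{level}}
\newcommand{\lft}{\mathit{left}}
\newcommand{\rgt}{\mathit{right}}
\newcommand{\ra}{\mathsf{a}}
\newcommand{\rmid}{\mathsf{m}}
\newcommand{\rl}{\mathsf{l}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\ptr}{\mathsf{ptr}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\chain}{\mathsf{chain}}
\newcommand{\ES}{\textup{\textsc{ExpSpace}}}
\newcommand{\NEE}{\textup{\textsc{N2ExpTime}}}

\begin{document}

\title{Decidable modal logics with counting over transitive frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the decision problem for first-order modal logics with counting quantifiers over transitive frames, and for the corresponding modal products with $\Diff$, the logic of the difference operator. We show that the products of $\Kfour$, $\Sfour$, $\GL$ and $\Grz$ with $\Diff$ are decidable, and in fact \ES-complete. We also show that, over the frames for each of these four logics, satisfiability in the monodic two-variable fragment with counting and constant domains is \NEE-complete. The upper bounds extend to expanding domains, non-rigid designators and global assumptions. This solves a problem of Artale, Kontchakov, Mazzullo and Wolter. The proofs reduce the existence of a model to the solvability of a finite system of linear constraints over $\nN\cup\{\infy\}$.
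\end{abstract}

\section{Introduction}

A first-order modal formula is \emph{monodic} if its modal operators are applied only to formulas with at most one free variable. Monodic extensions of decidable fragments of first-order logic tend to be decidable, provided that the language cannot count \cite{WZ01,GKWZ03}. Even a little counting can change this, and a little counting is present as soon as a constant may denote different objects in different worlds. The simplest setting for the problem is the one-variable fragment with counting to two. Over the frames for a modal logic $L$, this fragment is a notational variant of the product logic $L\mprod\Diff$, just as the one-variable fragment without counting corresponds to $L\mprod\Sfive$.

Several cases are well understood. Hampson \cite{Hampson16} proved that the one-variable fragment with counting is decidable over the class of all frames. Artale, Hampson, Kontchakov, Mazzullo and Wolter \cite{AHKMW25} proved that validity in the monodic two-variable fragment with counting is \textsc{coNExpTime}-complete over $\K_n$ and $\Sfive_n$. In these cases the modal depth of a formula bounds the depth of the models one has to consider. On the other hand, Hampson and Kurucz showed that the product with $\Diff$ is undecidable both for $\K$ with the universal modality \cite{HK12} and for the logic $\mathbf{K4.3}$ of linear orders \cite{HK15}. Extending $\K_n$ with a transitive closure modality also leads to undecidability \cite{AHKMW25}.

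Transitive frames are not covered by either group of results. Products of two transitive logics, such as $\Kfour\mprod\Kfour$, are undecidable \cite{GKWZ05}, while $\Kfour\mprod\Sfive$ and $\Sfour\mprod\Sfive$ are \ES-complete by a theorem of Hertling and Krommes \cite{HeKr21}. In their study of modal description logics with non-rigid designators, Artale, Kontchakov, Mazzullo and Wolter \cite{AKMW24} single out $\Kfour$ and $\Sfour$ as the most prominent open cases, for both constant and expanding domains, with or without global assumptions. As a first step, they prove decidability for $\GL$ and $\Grz$ with expanding domains.

We show that all these problems are decidable in elementary time, even for the full monodic two-variable fragment with counting. For constant domains we determine the exact complexity. With one variable, counting does not increase it: $\Kfour\mprod\Diff$ and $\Sfour\mprod\Diff$ are \ES-complete, and so are $\GL\mprod\Diff$ and $\Grz\mprod\Diff$. With two variables, satisfiability is \NEE-complete.

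Our starting point is an idea that Hampson, Kikot, Kurucz and Marcelino \cite{HKKM20} used to axiomatise $\Diff\mprod\Diff$. They attach unknown sizes in $\nN\cup\{\infy\}$ to the rows and columns of an abstract frame, and show that the frame comes from a product exactly when these sizes satisfy a system of linear constraints. They then separate the unknowns that the system bounds from those that can be given the value $\infy$. We apply both steps to the decision problem. Linear constraints on the multiplicities of types are also the basis of Pratt-Hartmann's analysis of two-variable logic with counting \cite{PH05}, and of the results on $\K_n$ and $\Sfive_n$ in \cite{AHKMW25}, which is the closest earlier work. The new difficulty is that over transitive frames the system is infinite, because the multiplicities can keep changing along an infinite branch. We make it finite by combining an exchange argument with a version, for vectors of multiplicities, of Fine's selection of maximal points \cite{Fine85}.

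\section{Our results and proof methods}\label{results}

Throughout, $L$ is one of $\Kfour$, $\Sfour$, $\GL$ and $\Grz$. An $L_n$-model is a constant domain model with $n\geq 1$ accessibility relations, each of which is a frame for $L$. We write $\Ctwo$ for the monodic two-variable fragment with counting, and $\Cone$ for its one-variable part. Numbers in quantifiers are written in binary. Full definitions are given in \S\ref{prelim}.

\subsection{Decidability and complexity}

\begin{theorem}\label{t:one}
For every $n\geq 1$, satisfiability of $\Cone$-sentences in $L_n$-models is \ES-complete.
\end{theorem}

\begin{theorem}\label{t:two}
For every $n\geq 1$, satisfiability of $\Ctwo$-sentences in $L_n$-models is \NEE-complete.
\end{theorem}

\begin{corollary}\label{co:prod}
The product logics $\Kfour\mprod\Diff$, $\Sfour\mprod\Diff$, $\GL\mprod\Diff$ and $\Grz\mprod\Diff$ are \ES-complete.
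\end{corollary}

The next corollary answers the question of \cite{AKMW24}, as the concepts and ontologies considered there have standard translations into the two-variable language it describes.

\begin{corollary}\label{co:ext}
For $n=1$, the upper bounds of Theorems~\ref{t:one} and \ref{t:two} still hold with any combination of the following: non-rigid, possibly non-denoting constants and closed definite descriptions; a finite set of sentences required to hold at all worlds; expanding domains.
\end{corollary}

\subsection{Proof methods}

A \emph{state} records how many elements of each type a world has. The upper bounds are obtained in three steps.
\begin{itemize}
\item
We express by linear constraints that one state can follow another and provide a witness for a diamond. An exchange argument shows that a witness for a later state is also a witness for any earlier state that needs one (\S\ref{states}).
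\item
We choose every witness as late as possible. For $\Kfour$ and $\Sfour$ this may require passing to a limit, where growing multiplicities become $\infy$. The outcome is a finite tree of states of exponential height, which we call a \emph{certificate} (\S\ref{certs}).
\item
We solve the constraints describing a certificate. With one variable, all sufficiently large values can be replaced by $\infy$, and so the tree can be explored one branch at a time (\S\ref{upper}).
\end{itemize}
The lower bounds are proved in \S\ref{lower}, by placing the steps of a long computation at the leaves of a tree. The corollaries are derived in \S\ref{cors}.

\section{Preliminaries and basic definitions}\label{prelim}

\subsection{Monodic logics with counting}

\emph{Formulas} of $\Ctwo$ are given by the grammar
\[
\phi:=\ P(z)\mid S(z,z')\mid z=z'\mid\neg\phi\mid\phi_1\land\phi_2\mid\exists^{\geq c}z\,\phi\mid\Diamond_i\phi,
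\]
where $z,z'\in\{x,y\}$, $c\geq 1$, $1\leq i\leq n$, and $\Diamond_i$ is applied only to formulas with at most one free variable. The formulas without $y$ and without binary predicate symbols form $\Cone$, and those without modal operators form the classical logic $\mathcal{C}^2$. The other Booleans, $\exists$, $\forall$, $\exists^{=c}$ and $\Box_i$ are abbreviations. When $n=1$ we omit the index, and write $\Diamond^+\phi$ for $\phi\lor\Diamond\phi$ and $\Box^+\phi$ for $\phi\land\Box\phi$. The nesting depth of modal operators in $\phi$ is denoted by $\md(\phi)$.

The frames for $\Kfour$ are the transitive relations, and those for $\Sfour$ are the reflexive and transitive ones. The frames for $\GL$ are the strict partial orders without infinite ascending chains, and those for $\Grz$ are their reflexive closures. We refer to $\Sfour$ and $\Grz$ as the \emph{reflexive cases}.

An \emph{$L_n$-model} $\M$ consists of a non-empty set $W$ of worlds, relations $R_1,\dots,R_n$ such that every $(W,R_i)$ is a frame for $L$, a non-empty domain $\Delta$, and a first-order structure on $\Delta$ for each world. Atoms and quantifiers are evaluated in the structure of the current world, with $=$ as identity. For an assignment $\sigma$, we have $\M,w\models\Diamond_i\phi[\sigma]$ iff $\M,w'\models\phi[\sigma]$ for some $w'$ with $wR_iw'$.

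A model can be regarded as a two-sorted first-order structure, in which the truth of any given formula is first-order definable. Subframes of frames for $L$ are again frames for $L$. So by the L\"owenheim--Skolem theorem, every satisfiable sentence has a countable model. (Finite sets count as countable.)

\subsection{Linear constraints}

Let $\eN=\nN\cup\{\infy\}$, with cardinal addition. We give $\eN$ the topology in which the natural numbers are isolated and converge to $\infy$. This space is compact and metrisable, and addition is continuous on it.

A \emph{constraint} is an existential first-order formula over $(\eN,+,\leq,0,1)$. Systems of linear equations and inequalities, with coefficients that are $\infy$ or are written in binary, can be turned into constraints in polynomial time. We use two known results.

\begin{fact}[{see \cite[\S2]{BKT}}]\label{f:np}
Solvability of constraints is in \textup{NP}.
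\end{fact}

The second is due to Pratt-Hartmann \cite{PH05,PH23}. Its formulation in terms of multiplicities of types comes from the treatment of the two-variable fragment in \cite{AHKMW25}.

\begin{fact}\label{f:ph}
There is a non-deterministic exponential time algorithm with the following property. Its input is a list $\chi_1(x),\dots,\chi_k(x)$ of $\mathcal{C}^2$-formulas, and each successful run outputs a constraint with a free unknown for every $t\subseteq\{1,\dots,k\}$. A vector $(s_t)_t$ satisfies at least one of the possible outputs iff there is a countable structure in which, for every $t$, exactly $s_t$ elements satisfy $\bigwedge_{j\in t}\chi_j\land\bigwedge_{j\notin t}\neg\chi_j$.
\end{fact}

These facts are needed only for the time bound in Theorem~\ref{t:two}. For that purpose a doubly exponential bound in Fact~\ref{f:ph} would be enough.

\section{States and matchings}\label{states}

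Until the end of \S\ref{upper} we fix a $\Ctwo$-sentence $\phi$. We may assume that $y$ is not free in any subformula $\Diamond_i\psi$. Indeed, working from the outside in, we can replace each offending subformula by $\exists x\,(x=y\land\Diamond_i\psi')$, where $\psi'$ is $\psi$ with $x$ and $y$ interchanged. Let $N$ be the length of $\phi$, and let $\Sigma$ be the set of those subformulas of $\phi$ in which $y$ is not free. A \emph{type} is a subset of $\Sigma$. The set $T$ of types has at most $2^N$ members.

For each $\Diamond_i\psi\in\Sigma$ take a fresh unary symbol $P_{\Diamond_i\psi}$. For a subformula $\chi$ of $\phi$, let $\overline{\chi}$ be the $\mathcal{C}^2$-formula obtained by replacing every outermost subformula $\Diamond_i\psi$ of $\chi$ with $P_{\Diamond_i\psi}(x)$. If $\A$ is a structure for the extended signature, then the type of its element $a$ is $\{\chi\in\Sigma:\A\models\overline{\chi}[a]\}$. We call $\A$ \emph{admissible} if it is countable and, in the reflexive cases, the type $t$ of each of its elements satisfies
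\begin{equation}\label{refl}
\psi\in t\ \mbox{ implies }\ \Diamond_i\psi\in t,\qquad\mbox{for all $\Diamond_i\psi\in\Sigma$.}
\end{equation}
A \emph{state} is a function $s:T\to\eN$. The state of $\A$ gives the number of its elements of each type, and a state is \emph{realisable} if it is the state of an admissible structure. For $k\in\eN$, we write $s+k\cdot t$ for the result of increasing $s(t)$ by $k$.

For a type $t$, we let
\[
D_i(t)=\{\psi:\Diamond_i\psi\in t\},\qquad
D_i^+(t)=D_i(t)\cup\{\psi\in t:\Diamond_i\psi\in\Sigma\}.
\]
A \emph{label} is a triple $\lambda=(i,d,\psi)$ with $\psi\in d\subseteq D_i(\Sigma)$, and $i$ is its \emph{index}. There are at most $\Lambda=N\cdot 2^N$ labels. We call $\lambda$ a \emph{demand} of a state $s$ if there is a type $t$ such that $s(t)>0$, $D_i(t)=d$ and, in the reflexive cases, $\psi\notin t$. So the demands of $s$ depend only on its \emph{support} $\{t:s(t)>0\}$.

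For each state $s$, fix a set $[s]$ having $s(t)$ elements of type $t$, for every $t$. We apply $D_i$ and $D_i^+$ to elements by applying them to their types. A \emph{matching} from $s$ to $s'$ is a bijection $f:[s]\to[s']$. We write
\begin{itemize}
\item
$s\succeq_i s'$, if there is a matching $f$ with $D_i(f(a))\subseteq D_i(a)$ for all $a$;
\item
$s\to_\lambda s'$, where $\lambda=(i,d,\psi)$, if there is a matching $f$ such that $D_i^+(f(a))\subseteq D_i(a)$ for all $a$, and $\psi$ belongs to the type of $f(a)$ for some $a$ with $D_i(a)=d$.
\end{itemize}
The relation $\succeq_i$ is reflexive and transitive, and it contains $\to_\lambda$ for every $\lambda$ of index $i$.

Both relations are defined by linear constraints. Let $\mu(t,t')$ be the number of elements of type $t$ that a given matching sends to elements of type $t'$. Then
\begin{equation}\label{sums}
s(t)=\sum_{t'\in T}\mu(t,t')\quad\mbox{and}\quad s'(t')=\sum_{t\in T}\mu(t,t'),\qquad\mbox{for all $t,t'\in T$,}
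\end{equation}
and every matrix $\mu$ over $\eN$ satisfying \eqref{sums} comes from a matching. The definition of $\succeq_i$ asks for certain entries of $\mu$ to be $0$. That of $\to_\lambda$ asks for certain entries to be $0$, and for the sum of certain entries to be at least $1$.

\begin{lemma}\label{l:closed}
The relations $\succeq_i$ and $\to_\lambda$ are closed subsets of $(\eN)^T\times(\eN)^T$.
\end{lemma}

\begin{proof}
In each case the permitted matrices form a closed, and hence compact, set. The relation is the image of this set under the continuous map given by \eqref{sums}.
\end{proof}

The following exchange lemma allows us to skip intermediate states.

\begin{lemma}\label{l:exchange}
If $\lambda=(i,d,\psi)$ is a demand of $s$ and $s\succeq_i s'\to_\lambda s''$, then $s\to_\lambda s''$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ witness $s\succeq_i s'$ and $s'\to_\lambda s''$, respectively. Take $b\in[s']$ such that $D_i(b)=d$ and $\psi$ is in the type of $g(b)$. As $\lambda$ is a demand of $s$, there is $a\in[s]$ with $D_i(a)=d$. Let $a'=f^{-1}(b)$, and let $f'$ be $f$ with its values at $a$ and $a'$ interchanged. Since
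\[
D_i(f(a))\subseteq D_i(a)=d=D_i(b)\subseteq D_i(a'),
\]
$f'$ also witnesses $s\succeq_i s'$. As $f'(a)=b$, the matching $g\circ f'$ witnesses $s\to_\lambda s''$.
\end{proof}

The next lemma will be used in \S\ref{upperone}.

\begin{lemma}\label{l:pump}
Suppose that $s'\succeq_i s$, and that $s\succeq_i s'$ is witnessed by a matching that sends some element of type $t$ to an element of type $t'$. Then $s'+\infy\cdot t'\succeq_i s+\infy\cdot t$.
\end{lemma}

\begin{proof}
Let $f$ be the matching and $a$ the element in question. We have $s+1\cdot t'\succeq_i s'+1\cdot t$: send $a$ to the new element of type $t$, send the new element of type $t'$ to $f(a)$, and follow $f$ elsewhere. Adding an element of the same type to both sides preserves $\succeq_i$, and so
\[
s'+1\cdot t'\ \succeq_i\ s+1\cdot t'\ \succeq_i\ s'+1\cdot t\ \succeq_i\ s+1\cdot t.
\]
Also, $D_i(t')\subseteq D_i(t)$, so $f$ extends to a witness of $s+1\cdot t\succeq_i s'+1\cdot t'$. Thus the assumptions of the lemma hold again for $s+1\cdot t$ and $s'+1\cdot t'$. By induction, $s'+k\cdot t'\succeq_i s+k\cdot t$ for every $k\in\nN$. Now apply Lemma~\ref{l:closed}.
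\end{proof}

\section{Finite certificates}\label{certs}

Consider a finite rooted tree in which every node $v$ carries a state $s_v$, and every non-root node $v$ also carries a label $\lambda_v$. We denote the parent of $v$ by $v^-$, and call the index of $\lambda_v$ the \emph{index} of $v$. The non-root nodes on the path from the root to $v$ split into maximal segments of nodes with the same index. We call these segments \emph{blocks}, and denote their number by $\lev(v)$. If $v$ has index $i$, then $B_i(v)$ is the last of these blocks. Otherwise, and also when $v$ is the root, we let $B_i(v)=\emptyset$.

Such a tree is a \emph{certificate} for $\phi$ if the following hold:
\begin{itemize}
\item[(c1)]
Every $s_v$ is realisable, and some type in the support of the state of the root contains $\phi$.
\item[(c2)]
$s_{v^-}\to_{\lambda_v}s_v$, for every non-root node $v$.
\item[(c3)]
If $\lev(v)<\md(\phi)$ and $\lambda$ is a demand of $s_v$ of index $i$, then
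\begin{itemize}
\item[(a)] either $v$ has a child with label $\lambda$,
\item[(b)] or $L\in\{\Kfour,\Sfour\}$, and there is $u\in B_i(v)$ with $\lambda_u=\lambda$ and $s_v\succeq_i s_{u^-}$.
\end{itemize}
\item[(c4)]
Siblings have different labels, all levels are at most $\md(\phi)$, and no label occurs more than twice in a block.
\end{itemize}
By (c4), every node of a certificate has at most $\Lambda$ children, and the height of the tree is at most
\[
h=2\Lambda N.
\]
We show in \S\ref{sound} and \S\ref{complete} that $\phi$ is satisfiable iff it has a certificate.

\subsection{From certificates to models}\label{sound}

\begin{lemma}\label{l:sound}
If $\phi$ has a certificate, then $\phi$ is satisfied in an $L_n$-model.
\end{lemma}

\begin{proof}
For $v$, $\lambda$ and $i$ as in (c3), let $v^\lambda$ be the child given by (a), or else a node $u$ given by (b). By (c2), together with Lemma~\ref{l:exchange} in case (b), we have $s_v\to_\lambda s_{v^\lambda}$. Moreover,
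\begin{equation}\label{levels}
\mbox{$v^\lambda$ has index $i$, and }\
\lev(v^\lambda)=
\begin{cases}
\lev(v), & \mbox{if $v$ has index $i$,}\\
\lev(v)+1, & \mbox{otherwise.}
\end{cases}
\end{equation}

We build a tree of worlds. Each world $w$ comes with a node $\nu(w)$ of the certificate, and with an admissible structure $\A_w$ whose state is $s_{\nu(w)}$. All these structures have the same domain $\Delta$. We write $\tp_w(a)$ for the type of $a$ in $\A_w$, and $\lev(w)$ for $\lev(\nu(w))$. The first world gets the root of the certificate and any admissible structure with the required state. This fixes $\Delta$.

Suppose that $w$ has been built, $v=\nu(w)$ and $\lev(w)<\md(\phi)$. Consider every $a\in\Delta$ and every $\Diamond_i\psi\in\tp_w(a)$ such that, in the reflexive cases, $\psi\notin\tp_w(a)$. Then $\lambda=(i,D_i(\tp_w(a)),\psi)$ is a demand of $s_v$. Identify $[s_v]$ with $\Delta$, identify $[s_{v^\lambda}]$ with the domain of an admissible structure whose state is $s_{v^\lambda}$, and take a matching $f$ witnessing $s_v\to_\lambda s_{v^\lambda}$. The conditions on $f$ are not affected if we interchange its values at two elements with the same $D_i$. So we may assume that $\psi$ is in the type of $f(a)$. We give $w$ a new \emph{$i$-child} $w'$ with $\nu(w')=v^\lambda$, and obtain $\A_{w'}$ by pulling the chosen structure back along $f$. Then $\psi\in\tp_{w'}(a)$, and
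\begin{equation}\label{down}
D_i^+(\tp_{w'}(b))\subseteq D_i(\tp_w(b)),\qquad\mbox{for all $b\in\Delta$.}
\end{equation}

Let $R_i$ be the transitive closure of the $i$-child relation, or its reflexive and transitive closure in the reflexive cases. If $L$ is $\GL$ or $\Grz$, then case (b) never applies, and so the tree of worlds has height at most $h$. Therefore, for each $L$ we obtain an $L_n$-model $\M$.

\begin{lclaim}\label{c:truth}
If $\chi$ is a subformula of $\phi$ and $\md(\chi)+\lev(w)\leq\md(\phi)$, then for every assignment $\sigma$ we have $\M,w\models\chi[\sigma]$ iff $\A_w\models\overline{\chi}[\sigma]$.
\end{lclaim}

\begin{proof}
We use induction on $\chi$. Only the case $\chi=\Diamond_i\psi$ needs an argument. Here $\lev(w)<\md(\phi)$. By \eqref{levels}, every $R_i$-successor of $w$ has level at most $\lev(w)+1$, and so the induction hypothesis applies to $\psi$ at all these successors. Let $a=\sigma(x)$.

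If $\Diamond_i\psi\in\tp_w(a)$, then $\psi\in\tp_{w'}(a)$ for some $w'$ that is an $i$-child of $w$ or, in the reflexive cases, possibly $w$ itself. Hence $\M,w\models\Diamond_i\psi[\sigma]$.

Conversely, suppose $wR_iw'$ and $\M,w'\models\psi[\sigma]$. Then $\psi\in\tp_{w'}(a)$. If $w'=w$, then we are in a reflexive case, and $\Diamond_i\psi\in\tp_w(a)$ by \eqref{refl}. Otherwise, $w'$ is reached from $w$ through a sequence of $i$-children. As $\psi\in D_i^+(\tp_{w'}(a))$, repeated use of \eqref{down} gives $\psi\in D_i(\tp_w(a))$.
\end{proof}

By (c1) and Claim~\ref{c:truth}, $\phi$ holds at the first world of $\M$.
\end{proof}

\subsection{From models to certificates}\label{complete}

For $\Kfour$ and $\Sfour$, the states occurring in a given model need not be enough to form a certificate. The following variant of a formula from \cite{HK15} shows why.

\begin{example}
{\rm
Consider the sentence
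\[
\Box^+\bigl(\exists^{=1}x\,P(x)\land\forall x\,(P(x)\to\neg\Diamond P(x))\land\exists x\,\Diamond P(x)\bigr).
\]
It holds over $(\nN,<)$ with domain $\nN$, if $P$ is $\{j\}$ at world $j$. There are three types: that of the elements satisfying $\Diamond P$, that of the element satisfying $P$, and that of the rest. At world $j$ their multiplicities are $(\infy,1,j)$. These states form a strictly descending $\succeq$-chain, so case (b) of (c3) never applies to them. But it does apply to their limit $(\infy,1,\infy)$, which can serve as its own successor.
}
\end{example}

\begin{lemma}\label{l:complete}
If $\phi$ is satisfied in an $L_n$-model, then $\phi$ has a certificate.
\end{lemma}

\begin{proof}
Given a world $w$ of a countable $L_n$-model, expand its structure by interpreting each $P_{\Diamond_i\psi}$ as the set of elements satisfying $\Diamond_i\psi$ at $w$. The result is admissible, and the type $\tp_w(a)$ of $a$ in it consists of those formulas in $\Sigma$ that $a$ satisfies at $w$. Let $s(w)$ be its state. By transitivity,
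\begin{equation}\label{real}
wR_iw'\ \mbox{ implies }\ D_i^+(\tp_{w'}(a))\subseteq D_i(\tp_w(a))\ \mbox{ for all $a$.}
\end{equation}

Fix a countable $L_n$-model $\M$ and a world $w_0$ at which $\phi$ holds. We start with a root carrying $s(w_0)$. For every node $v$ with $\lev(v)<\md(\phi)$, we then treat each demand $\lambda=(i,d,\psi)$ of $s_v$ once, adding at most one child for it. We make sure that no label occurs three times in a block. Then the process terminates and (c4) holds.

\smallskip\noindent
{\bf Case 1:} $L$ is $\GL$ or $\Grz$.
Let $<_i$ be the irreflexive part of $R_i$, and $\leq_i$ its reflexive closure. Every node $v$ gets a world $w_v$ of $\M$ with $s_v=s(w_v)$, such that $w_{v^-}<_iw_v$ whenever $v$ has index $i$. The root gets $w_0$.

To treat $\lambda$ at $v$, let $V$ be the set of worlds $w''$ for which there are $w'$ and $a$ with
\[
w_v\leq_i w'<_i w'',\qquad D_i(\tp_{w'}(a))=d,\qquad\psi\in\tp_{w''}(a).
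\]
Observe that if $w_v\leq_i w'$ and $\lambda$ is a demand of $s(w')$, then $w'<_iw''$ for some $w''\in V$. (For $\Grz$ this uses the condition $\psi\notin t$ in the definition of demands.) In particular, $V$ is not empty. So it has a $<_i$-maximal member $w^\ast$. We add a child of $v$ with label $\lambda$ and world $w^\ast$.

By \eqref{real}, the identity matchings show that $s_v\succeq_i s(w')\to_\lambda s(w^\ast)$ for some $w'$. So (c2) follows from Lemma~\ref{l:exchange}. By the above observation and the maximality of $w^\ast$, the label $\lambda$ is not a demand of $s(w)$ for any $w$ with $w^\ast\leq_i w$. Therefore, $\lambda$ is not used again in the same block.

\smallskip\noindent
{\bf Case 2:} $L$ is $\Kfour$ or $\Sfour$.
Let $Q$ be the set of all states $s(w)$, where $w$ ranges over the worlds of \emph{all} countable $L_n$-models. All members of $Q$ are realisable.

\begin{lclaim}\label{c:min}
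Let $\lambda$ be a demand of $s\in Q$ of index $i$, and let $Q(s,\lambda)=\{s'\in Q:s\to_\lambda s'\}$. Then $Q(s,\lambda)$ has a minimal member, that is, a member $s'$ such that $s'\succeq_i s''$ implies $s''\succeq_i s'$, for all $s''\in Q(s,\lambda)$.
\end{lclaim}

\begin{proof}
First we show that $Q$ is closed. Suppose that $q_0,q_1,\ldots\in Q$ converge to $q$. Consider the following two-sorted first-order theory with a constant $w$ for a world. It says that every $R_i$ is transitive, and also reflexive if $L=\Sfour$. If $q(t)$ is finite, it says that exactly $q(t)$ elements have type $t$ at $w$. If $q(t)=\infy$, it says for every $k\in\nN$ that at least $k$ elements do. Each finite part of this theory holds in a model giving rise to $q_j$, for large $j$. By the compactness and L\"owenheim--Skolem theorems, the theory has a countable model. So $q\in Q$.

The set $Q(s,\lambda)$ is non-empty by \eqref{real} and the semantics of $\Diamond_i$. It is compact, by Lemma~\ref{l:closed} and because $Q$ is closed. Take any non-empty $\succeq_i$-chain $Z$ in it. The sets $\{s'\in Q(s,\lambda):z\succeq_i s'\}$, for $z\in Z$, are non-empty and nested, and they are closed by Lemma~\ref{l:closed}. So they have a common member, which is a lower bound of $Z$. The claim now follows from Zorn's lemma.
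\end{proof}

All states in our tree will belong to $Q$. To treat $\lambda$ at $v$, suppose first that $\lambda$ occurs at most once in $B_i(v)$. Then we add a child of $v$ with label $\lambda$, and let its state be a minimal member of $Q(s_v,\lambda)$.

Otherwise, there are two nodes $u_1,u_2\in B_i(v)$ with label $\lambda$, where $u_1$ is nearer to the root. In this case we add nothing, and show that (c3)(b) holds with $u=u_2$. Take any $s\in Q(s_v,\lambda)$. All nodes from $u_1$ to $v$ have index $i$, and so by (c2),
\[
s_{u_1^-}\ \succeq_i\ s_{u_1}\ \succeq_i\ s_{u_2^-}\ \succeq_i\ s_v\ \to_\lambda\ s.
\]
The node $u_1$ was added because $\lambda$ is a demand of $s_{u_1^-}$. So Lemma~\ref{l:exchange} gives $s\in Q(s_{u_1^-},\lambda)$. As $s_{u_1}$ is minimal in this set and $s_{u_1}\succeq_i s$, we have $s\succeq_i s_{u_1}$. Therefore,
$s_v\succeq_i s\succeq_i s_{u_1}\succeq_i s_{u_2^-}$, which is the condition in (c3)(b).
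\end{proof}

\section{Upper bounds}\label{upper}

By Lemmas~\ref{l:sound} and \ref{l:complete}, it remains to decide whether $\phi$ has a certificate.

\subsection{Two variables}\label{uppertwo}

The \emph{shape} of a certificate consists of its tree, its labels, the supports of its states, and a choice of $u$ for each use of (c3)(b). A shape has at most $(\Lambda+1)^h$ nodes, so its size is doubly exponential in $N$.

Our algorithm guesses a shape. As supports determine demands, it can check all of (c1)--(c4), apart from realisability and the required instances of $\to_\lambda$ and $\succeq_i$. It then introduces unknowns $s_v(t)$, for all nodes $v$ and types $t$, and forms the conjunction of the following constraints:
\begin{itemize}
\item
$s_v(t)\geq 1$ or $s_v(t)=0$, according to the guessed support of $s_v$. In the reflexive cases, only types satisfying \eqref{refl} are allowed in supports.
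\item
For each $v$, a constraint on $s_v$ produced by a separate run of the algorithm of Fact~\ref{f:ph} on the formulas $\overline{\chi}$, $\chi\in\Sigma$.
\item
For each required instance of $\to_\lambda$ or $\succeq_i$, the equations \eqref{sums} and the corresponding conditions on entries, for a fresh matrix of unknowns.
\end{itemize}
Some run of this procedure gives a solvable constraint iff $\phi$ has a certificate. The constraint has doubly exponential size. So by Fact~\ref{f:np} we obtain the upper bound in Theorem~\ref{t:two}.

Note that decidability alone can be obtained without Fact~\ref{f:ph}. All states of a certificate have the same total size, so they can be realised on one domain. Take a copy of the signature for each node, and a binary symbol for each matching. Then the existence of a certificate of a given shape becomes the satisfiability of a $\mathcal{C}^2$-sentence, which is decidable by \cite{GOR97}.

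\subsection{One variable}\label{upperone}

Now let $\phi$ be a $\Cone$-sentence, so that $\Sigma$ contains all its subformulas. Let $C\leq 2^N$ be the largest number in its quantifiers. An induction on formulas shows that a state $s$ with non-empty support is realisable iff every $t$ in its support has the following properties:
\begin{itemize}
\item
$t$ respects $\neg$ and $\land$ within $\Sigma$, and contains $x=x$ if this formula is in $\Sigma$;
\item
for every $\exists^{\geq c}x\,\chi\in\Sigma$, this formula is in $t$ iff $\sum_{t'\ni\chi}s(t')\geq c$;
\item
in the reflexive cases, $t$ satisfies \eqref{refl}.
\end{itemize}
Consequently,
\begin{equation}\label{large}
\mbox{if $s$ is realisable and $s(t)\geq C$, then $s+\infy\cdot t$ is realisable.}
\end{equation}
The next lemma is our counterpart of the division into bounded and unbounded unknowns in \cite{HKKM20}. Let $K=C\cdot|T|^{2h}$.

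\begin{lemma}\label{l:small}
If $\phi$ has a certificate, then it has one in which every finite value $s_v(t)$ is less than~$K$.
\end{lemma}

\begin{proof}
Take a certificate with the least possible number of pairs $(v,t)$ for which $s_v(t)$ is finite. Suppose that $K\leq s_{v_0}(t_0)<\infy$. Fix a matching witnessing (c2) for each edge of the tree.

We choose a type $t_v$ for every node $v$, by induction on the distance $e$ of $v$ from $v_0$ in the undirected tree, such that $s_v(t_v)\geq C\cdot|T|^{2h-e}$. Let $t_{v_0}=t_0$. Suppose that $v$ is at distance $e$, and $v'$ is a neighbour of $v$ at distance $e+1$. By the pigeonhole principle, there is a type $t_{v'}$ such that the matching on this edge pairs at least $C\cdot|T|^{2h-e-1}$ elements of type $t_v$ in $[s_v]$ with elements of type $t_{v'}$ in $[s_{v'}]$. All distances are at most $2h$. So $s_v(t_v)\geq C$ for every $v$, and
\begin{equation}\label{run}
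\mbox{the matching from $s_{v^-}$ to $s_v$ sends some element of type $t_{v^-}$ to one of type $t_v$.}
\end{equation}

Now replace every $s_v$ by $s'_v=s_v+\infy\cdot t_v$. We claim that the result is a certificate. The supports, and hence the demands, have not changed. Condition (c1) follows from \eqref{large}, and (c4) is unaffected. For (c2), take the matrix of the matching from $s_{v^-}$ to $s_v$. Its entry at $(t_{v^-},t_v)$ is positive by \eqref{run}, and so we may raise it to $\infy$.

It remains to consider a use of (c3)(b), say $s_v\succeq_i s_{u^-}$ with $u\in B_i(v)$. Compose the matchings along the path from $u^-$ to $v$. At each intermediate node we are free to permute elements of the same type. So by \eqref{run} we can obtain a witness of $s_{u^-}\succeq_i s_v$ that sends an element of type $t_{u^-}$ to one of type $t_v$. Then $s'_v\succeq_i s'_{u^-}$ by Lemma~\ref{l:pump}.

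The new certificate has fewer finite values than the old one, a contradiction.
\end{proof}

A state whose finite values are below $K$ can be written with exponentially many bits, and its realisability can be checked by the conditions above. An instance of $\to_\lambda$ or $\succeq_i$ between two such states can be verified by guessing a matrix. It is enough to consider matrices whose finite entries are below $K$. Indeed, any entry that is at least $K$ lies in a row and a column with infinite sums, and so it can be replaced by $\infy$.

We can therefore guess and verify a certificate depth-first. For each of the at most $h+1$ nodes on the current branch, we store its state, its label, and the list of demands already treated. Conditions (c1)--(c4) refer to nothing else. This takes exponential space. By Savitch's theorem \cite{Savitch70}, we obtain the upper bound in Theorem~\ref{t:one}.

\section{Lower bounds}\label{lower}

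It is enough to consider $n=1$. The sentences in this section use modal operators only in the forms $\Diamond^+$ and $\Box^+$, nested to a fixed depth. Their truth does not change when a transitive relation is replaced by its reflexive closure, and `accessible' below refers to this closure. In each reduction we show that a model over any transitive frame yields an accepting computation, and that an accepting computation yields a model over a finite tree. This covers all four choices of $L$ at once.

\subsection{Generating long chains}\label{chains}

Lemma~\ref{l:exchange} indicates that we cannot enforce the steps of a computation along a branch, as steps can be skipped. Instead, we use the bisection from the proof of Savitch's theorem. A world holds two configurations and guesses the one halfway between them, and two of its successors deal with the two halves.

Let $k\geq 3$, $M=2^k-2$ and $E=2^{M-2}$. A \emph{register} is a list of $k$ unary predicate symbols. At each world, it assigns a number below $2^k$ to each element. Equations and inequalities between the values of registers at $x$, their successors and predecessors modulo $2^k$, and constants can be written as quantifier-free formulas of size polynomial in $k$. We leave out the argument $x$ of registers. A register is \emph{global} if we require $\Box^+(\forall x\,P(x)\lor\forall x\,\neg P(x))$ for each of its symbols $P$. Its value then depends only on the world.

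We use a register $\ra$, whose value is called the \emph{address} of an element, global registers $\rmid$, $\rl$, $\rr$, a unary symbol $H$, and a finite list $\mathsf{data}$ of further unary symbols. For a list $X$ of unary symbols, let
\[
\fix(X):\quad\bigwedge_{P\in X}\bigl(\Box^+P(x)\lor\Box^+\neg P(x)\bigr).
\]
Let $\chain$ be the conjunction of the requirements that $\rmid$, $\rl$, $\rr$ are global and the following sentences:
\begin{align}
\label{s1}
& \forall x\,(\rmid=2\land\rl=0\land\rr=1),\\
\label{s2}
& \Box^+\forall x\,\bigl(\fix(\ra)\land(\ra<\rmid\to\fix(H))\land(\ra\leq\rmid\to\fix(\mathsf{data}))\bigr),\\
\label{s3}
& \Box^+\bigl(\exists x\,(\ra=\rl\land\ra<\rmid\land H(x))\land\forall x\,(\rl<\ra<\rmid\to\neg H(x))\bigr),\\
\label{s4}
& \Box^+\bigl(\exists x\,(\ra=\rr\land\ra<\rmid\land\neg H(x))\land\forall x\,(\rr<\ra<\rmid\to H(x))\bigr),\\
\nonumber
& \Box^+\Bigl(\exists x\,(\rmid<M)\to\exists x\,\bigl(\ra=\rmid+1\land\Diamond^+(\ra=\rmid\land\rl<\rr\land\rr+1=\rmid)\\
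\label{s5}
& \hspace*{5.9cm}\land\Diamond^+(\ra=\rmid\land\rr<\rl\land\rl+1=\rmid)\bigr)\Bigr).
\end{align}
Sentences \eqref{s3} and \eqref{s4} say that $\rl$ and $\rr$ are the largest addresses below $\rmid$ at which $H$ and $\neg H$ occur, respectively.

The \emph{content} $c_w(j)$ of address $j$ at world $w$ is the set of elements with address $j$, together with the interpretation of $\mathsf{data}$ on this set at $w$. Let $\lft(w)=c_w(\rl(w))$ and $\rgt(w)=c_w(\rr(w))$. By \eqref{s3} and \eqref{s4}, these two contents are non-empty.

\begin{lemma}\label{l:chain}
\begin{itemize}
\item[{\rm (i)}]
Suppose that $\chain$ holds at a world $w_0$ of a transitive model. Then there are worlds $w_1,\dots,w_E$ accessible from $w_0$, all with $\rmid=M$, such that
\[
\lft(w_1)=c_{w_0}(0),\qquad\rgt(w_j)=\lft(w_{j+1})\ \mbox{ for $1\leq j<E$},\qquad\rgt(w_E)=c_{w_0}(1).
\]
\item[{\rm (ii)}]
Let $\B_0,\dots,\B_E$ be structures for $\mathsf{data}$ on a common domain $B$. Then $\chain$ holds at the root of a model over the complete binary tree of height $M-2$, with domain $\{0,\dots,M\}\times B$, that has the following properties. The contents of $0$ and $1$ at the root are copies of $\B_0$ and $\B_E$. The worlds with $\rmid=M$ are the leaves, and no element with address $M$ satisfies $H$. If $w$ is the $j$th leaf, then $\lft(w)$ and $\rgt(w)$ are copies of $\B_{j-1}$ and $\B_j$.
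\end{itemize}
\end{lemma}

\begin{proof}
(i):
We show by downward induction on $j\leq M$ that, for every $w$ accessible from $w_0$ with $\rmid(w)=j$, there is a sequence of this kind of length $2^{M-j}$ leading from $\lft(w)$ to $\rgt(w)$. By \eqref{s1}, this is enough. For $j=M$, take $w$ itself.

For $j<M$, \eqref{s5} and the rigidity of addresses give worlds $w'$ and $w''$ accessible from $w$, both with $\rmid=j+1$, such that
\[
\rl(w')<\rr(w')=j\qquad\mbox{and}\qquad\rr(w'')<\rl(w'')=j.
\]
By \eqref{s2}, $H$ is the same at $w$, $w'$ and $w''$ on all addresses below $j$. So \eqref{s3} and \eqref{s4} give $\rl(w')=\rl(w)$ and $\rr(w'')=\rr(w)$. By \eqref{s2} again, the contents of all addresses up to $j$ are the same at the three worlds. Hence
\[
\lft(w')=\lft(w),\qquad\rgt(w')=c_w(j)=\lft(w''),\qquad\rgt(w'')=\rgt(w).
\]
Now concatenate the sequences for $w'$ and $w''$.

(ii):
The worlds are the intervals obtained from $[0,E]$ by repeated halving, down to length $1$. Each interval sees its subintervals. At depth $e$ we let $\rmid=e+2$. The element $(j,b)$ has address $j$. At all worlds, address $0$ has content $\B_0$ and its elements satisfy $H$, while address $1$ has content $\B_E$ and its elements do not satisfy $H$.

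Suppose $[p,q]$ is a world with $\rmid=j<M$. At $[p,q]$ and all its subintervals, address $j$ has content $\B_{(p+q)/2}$. The elements with address $j$ satisfy $H$ at the right half of $[p,q]$ and at its subintervals. The symbols in $\mathsf{data}$ and $H$ are false wherever nothing has been specified. Finally, $\rl$ and $\rr$ are determined by \eqref{s3} and \eqref{s4}.

Then \eqref{s1}--\eqref{s4} hold. Passing to the left half of $[p,q]$ keeps $\rl$ and sets $\rr$ to $j$, and passing to the right half keeps $\rr$ and sets $\rl$ to $j$. This gives \eqref{s5}. It also shows, by induction on depth, that $\lft([p,q])$ and $\rgt([p,q])$ are copies of $\B_p$ and $\B_q$.
\end{proof}

\subsection{Two variables}\label{lowertwo}

We store a configuration in the cardinalities of two predicates. A \emph{two-stack program} has finitely many control states, and its configurations are triples $(q,z_1,z_2)$ with $z_1,z_2\in\nN$. An instruction specifies two control states $q$ and $q'$, one of the two numbers, a bit $b$, and one of the equations
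\[
z'=2z+b\quad\mbox{(push $b$)},\qquad\qquad z=2z'+b\quad\mbox{(pop $b$)}.
\]
It changes $q$ to $q'$, replaces the chosen number $z$ by a number $z'\in\nN$ satisfying the equation (if there is one), and keeps the other number. Programs may be non-deterministic.

Two stacks simulate a Turing machine tape with constant overhead. So take a language in \NEE{} and an input word. In polynomial time we can compute a program and a number $k$, in unary, such that the word is in the language iff the program has a run of exactly $E$ steps from $(q_0,0,0)$ to a configuration with control state $q_{\mathit{acc}}$. (The program first pushes the input, and after reaching $q_{\mathit{acc}}$ it stays there and keeps pushing $0$.)

Let $\mathsf{data}$ consist of $Z_1$, $Z_2$, and a symbol for each control state. A non-empty content \emph{has control state} $q$ if all its elements satisfy the symbol for $q$ and no other such symbol. It \emph{codes} $(q,z_1,z_2)$ if, in addition, $Z_1$ and $Z_2$ have $z_1$ and $z_2$ elements in it.

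Given formulas $\alpha(x)$ and $\beta(x)$, $\kappa\in\{1,2\}$ and $b\in\{0,1\}$, take fresh symbols $U$ and $F$, and consider the sentence
\begin{multline}\label{card}
\exists^{=b}x\,U(x)\land\forall x\,(U(x)\to\alpha(x))\land
\forall x\,\bigl(\alpha(x)\land\neg U(x)\to\exists^{=1}y\,(\beta(y)\land F(x,y))\bigr)\\
\land\forall y\,\bigl(\beta(y)\to\exists^{=\kappa}x\,(\alpha(x)\land\neg U(x)\land F(x,y))\bigr).
\end{multline}
It holds for some interpretation of $U$ and $F$ iff the numbers of elements satisfying $\alpha$ and $\beta$ are related by $|\alpha|=\kappa\cdot|\beta|+b$.

Let $\mathsf{step}$ be the disjunction, over all instructions, of the sentences saying that the contents of $\rl$ and $\rr$ have the control states $q$ and $q'$ of the instruction, and that their numbers are related as the instruction prescribes. The latter is expressed by two instances of \eqref{card}, in which $\alpha$ and $\beta$ are $\ra=\rl\land Z_e(x)$ and $\ra=\rr\land Z_e(x)$ in the appropriate order, for $e=1,2$. Our sentence is the conjunction of
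\[
\chain,\qquad\Box^+\bigl(\exists x\,(\rmid=M)\to\mathsf{step}\bigr),
\]
and the statements that the content of $0$ codes $(q_0,0,0)$ and the content of $1$ has control state $q_{\mathit{acc}}$. It is a $\Ctwo$-sentence of polynomial size.

Suppose it holds in a transitive model, and take $w_1,\dots,w_E$ from Lemma~\ref{l:chain}~(i). If one side of an equation $|\alpha|=\kappa\cdot|\beta|+b$ is finite, then so is the other. So by induction on $j$, each $\rgt(w_j)$ codes a configuration reachable from $(q_0,0,0)$ in $j$ steps. The last of these has control state $q_{\mathit{acc}}$.

Conversely, given an accepting run of $E$ steps, code its configurations by structures $\B_0,\dots,\B_E$ on a sufficiently large finite set. Apply Lemma~\ref{l:chain}~(ii), and interpret the symbols $U$ and $F$ at the $j$th leaf according to the $j$th step of the run. This gives a model of our sentence, and completes the proof of Theorem~\ref{t:two}.

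\subsection{One variable}\label{lowerone}

For $\Kfour$ and $\Sfour$, the lower bound in Theorem~\ref{t:one} follows from \cite{HeKr21}. We give a short proof that also covers $\GL$ and $\Grz$. It uses only the quantifiers $\exists$ and $\forall$.

Fix a deterministic Turing machine that decides an \ES-complete language in exponential space, and that repeats its final configuration after halting. For a given input, choose a polynomially bounded $k$ such that the machine halts within $E$ steps and uses fewer than $2^k-2$ cells. We write configurations as cyclic words of length $2^k$, with the control state included in the scanned symbol. Then the symbol in cell $p$ at time $j+1$ is a fixed function $g$ of the symbols in cells $p-1$, $p$ and $p+1$ at time $j$.

Let $\mathsf{data}$ consist of a register $\pos$ and a unary symbol $S_\gamma$ for each symbol $\gamma$ that can occur in a configuration. We require every element to satisfy exactly one $S_\gamma$ at all accessible worlds, so that it records a cell and a symbol. A content is \emph{correct at time} $j$ if each of its elements records a cell together with the symbol that this cell holds at time $j$. We also use one more global register $\ptr$.

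Our sentence is the conjunction of these requirements, $\chain$, the statement that the content of $0$ is correct at time $0$, the statement that some element with address $1$ records an accepting symbol, and
\begin{multline}\label{justify}
\Box^+\forall x\,\Bigl[\rmid=M\land\ra=\rr\to\Diamond^+\Bigl(\rmid=M+1\land\rl<M\land\pos=\ptr\ \land\\
\bigvee_{\gamma_{-1},\gamma_0,\gamma_1}\bigl(S_{g(\gamma_{-1},\gamma_0,\gamma_1)}(x)\land
\bigwedge_{e=-1}^{1}\exists x\,(\ra=\rl\land\pos=\ptr+e\land S_{\gamma_e}(x))\bigr)\Bigr)\Bigr].
\end{multline}
It is a $\Cone$-sentence of polynomial size.

Suppose it holds in a transitive model, and take $w_1,\dots,w_E$ from Lemma~\ref{l:chain}~(i). For an element of $\rgt(w_j)$, consider the world provided by \eqref{justify}. By \eqref{s2}, \eqref{s3} and $\rl<M$, this world has the same value of $\rl$ as $w_j$, and the same contents at all addresses up to $M$. So if $\lft(w_j)$ is correct at time $j-1$, then $\rgt(w_j)$ is correct at time $j$. By induction, the content of $1$ is correct at time $E$, and so the machine accepts.

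Conversely, suppose that the machine accepts. Let $B=\{0,\dots,2^k-1\}$, and let the element $p$ of $\B_j$ record cell $p$ and its symbol at time $j$. Take the model from Lemma~\ref{l:chain}~(ii), with $\ptr=0$ everywhere. Give each leaf $2^k$ new children, one for each value of $\ptr$. At these children let $\rmid=M+1$ and $\rr=M$, and copy everything else from the leaf. Then $\chain$ remains true, and the new worlds provide the witnesses for \eqref{justify}. This completes the proof of Theorem~\ref{t:one}.

\section{Products, designators and expanding domains}\label{cors}

\paragraph{Proof of Corollary~\ref{co:prod}}
The product $L\mprod\Diff$ is a bimodal logic with diamonds $\Diamond_{\mathbf{h}}$ and $\Diamond_{\mathbf{v}}$. Every rooted frame for $\Diff$ is a p-morphic image of a frame $(\Delta,\neq)$, and products commute with p-morphic images and point-generated subframes; see \cite[\S3]{HKKM20}. So $L\mprod\Diff$ is determined by the frames $(W,R)\mprod(\Delta,\neq)$, where $(W,R)$ is a frame for $L$. Here $\Diamond_{\mathbf{h}}$ moves along $R$ in the first coordinate, and $\Diamond_{\mathbf{v}}$ moves to a different second coordinate. A valuation on such a frame is the same thing as an $L_1$-model for unary predicates.

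Given a bimodal formula $\theta$, take a unary symbol $P_\chi$ for each of its subformulas $\chi$. Under the prefix $\Box^+\forall x$, state the obvious definitions for the Booleans, together with
\[
P_{\Diamond_{\mathbf{h}}\chi}(x)\leftrightarrow\Diamond P_\chi(x),\qquad
P_{\Diamond_{\mathbf{v}}\chi}(x)\leftrightarrow\exists^{\geq 2}x\,P_\chi(x)\lor\bigl(\neg P_\chi(x)\land\exists x\,P_\chi(x)\bigr).
\]
The conjunction of this sentence with $\exists x\,P_\theta(x)$ is satisfiable iff $\theta$ is. So the upper bound follows from Theorem~\ref{t:one}.

For the lower bound, take the sentences of \S\ref{lowerone}. Read their atoms as propositional variables, $\Diamond$ as $\Diamond_{\mathbf{h}}$, and $\exists x\,\chi$ as $\chi\lor\Diamond_{\mathbf{v}}\chi$. This translation is polynomial, because quantifiers are nested to a fixed depth. Finally, \ES{} is closed under complement.\qed

\paragraph{Proof of Corollary~\ref{co:ext}}
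We use standard reductions (cf.\ \cite{GKWZ03,AHKMW25}). By transitivity, $\Box^+$ reaches all worlds of the submodel generated by a given world. So a global assumption $\theta$ can be replaced by the conjunct $\Box^+\theta$.

A constant $c$ is replaced by a unary symbol $P_c$. Under $\Box^+$ we require $P_c$ to have at most one element, or exactly one if $c$ has to denote. Closed descriptions are treated in the same way, innermost first. For $\iota x.\chi(x)$, the new symbol is defined under $\Box^+\forall x$ as $\chi(x)\land\exists^{=1}x\,\chi(x)$. Atoms are then rewritten without extra variables. For example, $x=c$ becomes $P_c(x)$, $P(c)$ becomes $\exists x\,(P_c(x)\land P(x))$, and $S(x,c)$ becomes $\exists y\,(P_c(y)\land S(x,y))$.

Finally, for expanding domains we relativise all quantifiers to a fresh unary symbol $D$, and add the conjuncts $\exists x\,D(x)$ and $\Box^+\forall x\,(D(x)\to\Box D(x))$. All these reductions are polynomial, and they preserve both monodicity and the number of variables.\qed

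\section{Discussion}

We have shown that counting does not destroy the decidability of the monodic one- and two-variable fragments over the frames for $\Kfour$, $\Sfour$, $\GL$ and $\Grz$, and we have determined their complexity for constant domains. We close with some remarks and open questions.

\begin{enumerate}
\item
Branching is essential in Lemma~\ref{l:sound}, where each element gets its own witness for each diamond. The matchings used for different witnesses then need not be compatible with each other. Over a linear order they would have to be, and indeed $\mathbf{K4.3}\mprod\Diff$ is undecidable \cite{HK15}.

\item
Theorem~\ref{t:two} also holds for satisfiability in models with finite domains. In Case~2 of the proof of Lemma~\ref{l:complete}, take $Q$ to be the set of states of the given model. This set is finite, so minimal members exist. In \S\ref{uppertwo}, add $z\neq z+1$ for every unknown $z$. The models constructed in \S\ref{lowertwo} are already finite. Finite frames with infinite domains are a different matter, since Lemma~\ref{l:sound} may produce infinite branching. Our results do not cover this case.

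\item
The reduction in \S\ref{lowertwo} relies on contents not acquiring new elements, and so it needs constant domains. What is the exact complexity of $\Ctwo$ over transitive frames with expanding domains?

\item
The restriction to two variables plays no part in \S\ref{certs}; it matters only when realisable states have to be described. It would be interesting to find the complexity of the monodic guarded fragment with non-rigid constants over transitive frames along these lines.

\item
By \cite[Thm.~1]{HKKM20}, neither $\Kfour\mprod\Diff$ nor $\Sfour\mprod\Diff$ is finitely axiomatisable. Can the unsolvable constraint systems of \S\ref{upper} be turned into canonical axioms for these logics, as is done for $\Diff\mprod\Diff$ in \cite{HKKM20}?
\end{enumerate}

\end{document}
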